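\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[On finite groups of automorphisms]{On finite groups of automorphisms of Weyl algebras and Weyl skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be the $n$-th complex Weyl algebra and $D_n$ its skew field of fractions. Using reduction modulo large primes, we show that every finite subgroup of $\Aut(D_n)$ acts faithfully on $\C^{2n}$ by birational symplectic maps. We give three applications. First, the finite subgroups of $\Aut(A_2)$ are, up to isomorphism, exactly those of $\Sp_4(\C)$. Second, the finite subgroups of $\Aut(D_1)$ are, up to isomorphism, exactly those of $\SL_2(\C)$ and $\PGL_2(\C)$. Third, $\Aut(D_n)$ has the Jordan property for every $n$, and as an abstract group it determines $n$.
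\end{abstract}

\maketitle

\section*{Introduction}

Denote by $A_n$ the $n$-th Weyl algebra over $\C$ and by $D_n$ its skew field of fractions. Their automorphisms are always assumed to be $\C$-linear. The subject of this paper is the following problem.

\begin{problem}
Which finite groups act faithfully on $A_n$, and which act faithfully on $D_n$?
\end{problem}

For $A_1$ the answer is classical: every finite subgroup of $\Aut(A_1)$ is conjugate to a subgroup of $\SL_2(\C)$, see \cite{AHV}. This rests on the description of $\Aut(A_1)$ as an amalgamated product, which goes back to Dixmier \cite{Di}. No such description is available for $A_2$ or for $D_1$, and to our knowledge the problem has been open for both. For $D_1$, Alev and Dumas \cite{AD} studied the finite groups preserving one of the subrings $A_1$ and $\C(x)[\partial]$, but a general automorphism of $D_1$ preserves neither.

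We solve the problem in these two cases.

\begin{theorem}\label{A2}
A finite group acts faithfully on $A_2$ if and only if it is isomorphic to a subgroup of $\Sp_4(\C)$.
\end{theorem}

\begin{theorem}\label{D1}
A finite group acts faithfully on $D_1$ if and only if it is isomorphic to a subgroup of $\SL_2(\C)$ or of $\PGL_2(\C)$. Thus the groups which occur are the cyclic and dihedral groups, $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$, and the binary dihedral, tetrahedral, octahedral and icosahedral groups.
\end{theorem}

In particular, this list contains every finite group of automorphisms of every Ore domain whose skew field of fractions is $D_1$. For arbitrary $n$ we obtain the following.

\begin{theorem}\label{all}
For every $n$ there is a constant $J(n)$ such that each finite subgroup of $\Aut(D_n)$ has a normal abelian subgroup of index at most $J(n)$. For a subgroup of $\Aut(A_n)$, this abelian subgroup is generated by $n$ elements. Moreover, $\Aut(D_m)$ embeds in $\Aut(D_n)$ as an abstract group only if $m\leq n$.
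\end{theorem}

The last assertion is an analogue of a theorem of Cantat on Cremona groups \cite{Can}.

We follow the method by which Tikaradze \cite{T1} proved that a finite group of automorphisms of the enveloping algebra of a semi-simple Lie algebra $\mathfrak{g}$ embeds in $\Aut(\mathfrak{g})$. One reduces the group modulo large primes and lets it act on the center, which carries the deformation Poisson bracket. This bracket and the passage to an infinitely large prime are due to Belov-Kanel and Kontsevich \cite{BK}; see also Tsuchimoto \cite{Ts}. Isomorphisms of skew fields were reduced modulo $p$ in \cite{P} and \cite{T2}. For finite groups we get the following statement, in which $\omega=\sum_{i=1}^n dX_i\wedge dX_{n+i}$.

\begin{proposition}\label{classical}
Every finite subgroup $G\subset\Aut(D_n)$ acts faithfully on the field $\C(X_1,\dots,X_{2n})$ by automorphisms preserving $\omega$. If $G\subset\Aut(A_n)$, then the action can be chosen to preserve $\C[X_1,\dots,X_{2n}]$.
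\end{proposition}

For $A_n$ this is essentially contained in \cite{BK}. In \cite{T1} the Poisson center has a distinguished maximal ideal, and the group acts on the corresponding cotangent space. Here there is no distinguished point, and our main task is to find a substitute. For $A_2$ we show that a fixed point exists nevertheless (Proposition \ref{fixed}). For $D_1$ we use the poles of $\omega$ on an equivariant compactification (Proposition \ref{plane}).

\begin{remark}
Our results concern isomorphism classes of groups, not conjugacy classes. For $A_n$ with $n\geq3$ and for $D_n$ with $n\geq 2$ we obtain only Theorem \ref{all}, and not a full list. Note that an extension of Proposition \ref{fixed} to all dimensions would give, by passing to cotangent bundles, a fixed point for every finite group acting on an affine space. We also do not decide whether $D_1^G\cong D_1$ for every finite $G$.
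\end{remark}

\section{Lemmas on reduction modulo $p$}

For a commutative ring $R$, let $A_n(R)$ be the $R$-algebra with generators $x_1,\dots,x_{2n}$ and relations $[x_i,x_j]=c_{ij}$. Here $c_{n+i,i}=-c_{i,n+i}=1$, and the other $c_{ij}$ vanish. The ordered monomials $x^\alpha$ form a basis, and $\deg$ denotes the total degree. If $R$ is a field, then $D_n(R)$ is the skew field of fractions of $A_n(R)$.

Throughout this section $p$ is an odd prime, $K$ is a subfield of $\mathbb{Q}_p$, and $V=K\cap\mathbb{Z}_p$. We put
$$\bar A=A_n(\F_p),\quad \bar D=D_n(\F_p),\quad X_i=x_i^p\in\bar A.$$
Recall \cite{R} that $\bar A$ is free over its center $\F_p[X_1,\dots,X_{2n}]$, with basis $x^\alpha$, $0\leq\alpha_i<p$. Thus $\bar D$ has dimension $p^{2n}$ over its center $Z=\F_p(X_1,\dots,X_{2n})$.

For $a\in A_n(K)$, let $v(a)$ be the least $p$-adic valuation of its coefficients. Since $\bar A$ is a domain, $v$ is a valuation. It extends to $D_n(K)$ by $v(b^{-1}a)=v(a)-v(b)$. Let $\mathcal{O}$ be the valuation ring. Every element of $\mathcal{O}$ can be written as $b^{-1}a$ with $a,b\in A_n(V)$ and $\bar b\neq0$. Hence $\mathcal{O}/p\mathcal{O}=\bar D$.

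The deformation Poisson bracket on $Z$ is given by
$$\{a,b\}=\frac1p[\tilde a,\tilde b]\bmod p,$$
where $\tilde a,\tilde b\in\mathcal{O}$ are arbitrary lifts. If $[\partial,x]=1$, then
$$[\partial^p,x^p]=\sum_{k=1}^p k!\binom{p}{k}^2x^{p-k}\partial^{p-k}\equiv p!\equiv-p\pmod{p^2}.$$
Therefore
\begin{equation}\label{bracket}
[x_i^p,x_j^p]\in-pc_{ij}+p^2A_n(V),\qquad \{X_i,X_j\}=-c_{ij}.
\end{equation}

\begin{lemma}\label{reduce}
Let $g$ be a $K$-automorphism of $D_n(K)$ such that $g(x_i)\in\mathcal{O}$ for all $i$. Then $g$ preserves $v$. The induced endomorphism $\bar g$ of $\bar D$ maps $Z$ to $Z$ and preserves the Poisson bracket.
\end{lemma}

\begin{proof}
Let $u_i\in\bar D$ be the residue of $g(x_i)$, so that $[u_i,u_j]=c_{ij}$. We claim that the monomials $u^\alpha$, $0\leq\alpha_i<p$, are linearly independent over $Z$. Suppose that $\sum z_\alpha u^\alpha=0$ is a nontrivial relation, and take $\alpha$ of the largest total degree with $z_\alpha\neq0$. Up to sign, the operators $[u_j,-]$ act on ordered monomials as the formal partial derivatives. Applying a suitable product of them we get $\alpha!\,z_\alpha=0$, a contradiction.

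So these monomials form a $Z$-basis of $\bar D$. The element $u_i^p$ commutes with every $u_j$, hence it lies in $Z$. It is lifted by $g(x_i^p)$, and $g(A_n(V))\subset\mathcal{O}$. Thus \eqref{bracket} gives
$$\{u_i^p,u_j^p\}=-c_{ij}.$$
It follows that the Jacobian of $u_1^p,\dots,u_{2n}^p$ with respect to $X_1,\dots,X_{2n}$ is nonzero. So these elements are algebraically independent.

The homomorphism $\bar A\to\bar D$, $x_i\mapsto u_i$, takes $\sum f_\alpha(X)x^\alpha$ to $\sum f_\alpha(u^p)u^\alpha$. By the above it is injective. This means that $v(g(a))=v(a)$ for $a\in A_n(K)$, and hence for all $a\in D_n(K)$. The remaining assertions follow, since $\bar g(X_i)=u_i^p$.
\end{proof}

To return to characteristic zero we need a bound which does not depend on $p$.

\begin{lemma}\label{degree}
Let $g$ be as in Lemma \ref{reduce}. Suppose that $g(x_i)=b^{-1}a$ with $a,b\in A_n(V)$ and $\bar b\neq0$. Then $\bar g(X_i)=P/Q$, where $P,Q\in\F_p[X_1,\dots,X_{2n}]$ satisfy $\deg P\leq\deg a$ and $\deg Q\leq\deg b$.
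\end{lemma}

\begin{proof}
For $w\in\bar D$, let $N(w)\in Z$ be the determinant of left multiplication by $w$ on the $Z$-vector space $\bar D$. Put $e=p^{2n-1}$. If $w\in\bar A$, write
$$wx^\beta=\sum_\alpha m_{\alpha\beta}(X)x^\alpha,\qquad 0\leq\alpha_j,\beta_j<p.$$
Then $p\deg m_{\alpha\beta}\leq\deg w+|\beta|-|\alpha|$. Hence $N(w)$ is a polynomial in $X$ of degree at most $e\deg w$.

Now let $u=\bar b^{-1}\bar a$, and write $u^p=\bar g(X_i)=P/Q$ in lowest terms. Since $u^p$ is central, $N(u)^p=(P/Q)^{pe}$. Thus
$$N(\bar a)/N(\bar b)=N(u)=P^e/Q^e.$$
So $P^e$ divides the nonzero polynomial $N(\bar a)$, and $Q^e$ divides $N(\bar b)$. Comparing degrees proves the lemma.
\end{proof}

The next argument is taken from the proof of \cite[Theorem 1]{T1}.

\begin{lemma}\label{faithful}
Let $g$ be as in Lemma \ref{reduce}. Assume that $g$ has finite order $m>1$ prime to $p$, and that $K$ contains the $m$-th roots of unity. Then $\bar g$ acts nontrivially on $Z$.
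\end{lemma}

\begin{proof}
There are $0\neq y\in D_n(K)$ and an $m$-th root of unity $\zeta\neq1$ such that $g(y)=\zeta y$. Multiplying $y$ by a power of $p$, we may assume that $\bar y\neq0$. Also $\bar\zeta\neq1$, as $p\nmid m$.

If $\bar g$ were trivial on $Z$, it would be inner by the Skolem--Noether theorem. So we would have $w\bar yw^{-1}=\bar\zeta\bar y$ for some $w\in\bar D^{\times}$. However, taking the term of top degree is a multiplicative map from $\bar A\setminus\{0\}$ to a commutative polynomial ring. It extends to a homomorphism from $\bar D^\times$ to an abelian group,which is injective on $\F_p^\times$. This forces $\bar\zeta=1$, a contradiction.
\end{proof}

\section{The action in characteristic zero}

We use the embedding theorem of Cassels \cite{Ca}. Given a finitely generated field $K$ of characteristic $0$ and finitely many nonzero elements of $K$, there are infinitely many primes $p$ for which some embedding $K\to\mathbb{Q}_p$ sends all these elements to units.

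\begin{proof}[Proof of Proposition \ref{classical}]
For $g\in G$ write $g(x_i)=b_{g,i}^{-1}a_{g,i}$ with $a_{g,i},b_{g,i}\in A_n$. If $G\subset\Aut(A_n)$, take $b_{g,i}=1$. Let $d$ bound the degrees of all these elements. Let $K\subset\C$ be the field generated by their coefficients and by the $|G|$-th roots of unity. Then $G$ acts faithfully on $D_n(K)$.

Choose an infinite set $\mathcal{P}$ of primes not dividing $2|G|$, and for each $p\in\mathcal{P}$ an embedding $K\to\mathbb{Q}_p$ under which all nonzero coefficients of the $a_{g,i},b_{g,i}$ are units. By Lemmas \ref{reduce} and \ref{faithful}, for each $p\in\mathcal{P}$ the group $G$ acts faithfully on $\F_p(X_1,\dots,X_{2n})$ by Poisson automorphisms. By Lemma \ref{degree},
$$\bar g(X_i)=P^{(p)}_{g,i}/Q^{(p)}_{g,i},\qquad \deg P^{(p)}_{g,i},\ \deg Q^{(p)}_{g,i}\leq d.$$

Let $\F$ be the ultraproduct of the fields $\F_p$, $p\in\mathcal{P}$, with respect to a nonprincipal ultrafilter. It has characteristic $0$ and cardinality at most that of $\C$, so we may embed it in $\C$. Since the degrees are bounded, the families above define polynomials $P_{g,i}$ and $Q_{g,i}\neq0$ over $\F$. Put $f_{g,i}=P_{g,i}/Q_{g,i}$ and $f_g=(f_{g,1},\dots,f_{g,2n})$. Equip $\C(X_1,\dots,X_{2n})$ with the bracket $\{X_i,X_j\}=-c_{ij}$. We have
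$$\{f_{g,i},f_{g,j}\}=-c_{ij},\qquad P_{h,i}(f_g)=f_{gh,i}\,Q_{h,i}(f_g),\qquad f_{1,i}=X_i.$$
Indeed, after clearing denominators these are polynomial identities of bounded degree, and they hold for every $p\in\mathcal{P}$.

By the first identity, $f_{g,1},\dots,f_{g,2n}$ are algebraically independent over $\C$. So $X_i\mapsto f_{g,i}$ defines a Poisson endomorphism $\rho(g)$ of $\C(X_1,\dots,X_{2n})$. By the other two identities, $\rho$ is an action of $G$. It preserves the bracket, and therefore $\omega$.

If $\rho(g)$ is the identity, then $P^{(p)}_{g,i}=X_iQ^{(p)}_{g,i}$ for some $p$ and all $i$, so $g=1$. Finally, if all $b_{g,i}=1$, then the $Q_{g,i}$ are constants by Lemma \ref{degree}.
\end{proof}

\section{Symplectic actions on $\C^4$}

We recall some standard facts. Let a finite group $G$ act algebraically on a smooth connected complex variety $Y$.
\begin{enumerate}
\item[(i)] The fixed locus $Y^G$ is smooth. If the action is faithful and $y\in Y^G$, then $G$ acts faithfully on $T_yY$. If $G$ preserves a symplectic form, then this form is nondegenerate on $Y^G$.
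\item[(ii)] The Lefschetz number of any $g\in G$ equals the Euler characteristic of $Y^g$.
\item[(iii)] If $Y=\C^N$ and $G$ is an $\ell$-group for a prime $\ell$, then $Y^G$ has the $\F_\ell$-homology of a point (Smith theory, \cite[Chapter III]{Br}). In particular $Y^G$ is nonempty and connected. Its integral homology is finitely generated, so it also has the rational homology of a point.
\end{enumerate}

\begin{lemma}\label{acyclic}
Let $\Sigma$ be a smooth symplectic complex surface with the rational homology of a point. Then every finite group $G$ acting on $\Sigma$ symplectically has a fixed point.
\end{lemma}

\begin{proof}
We may assume that the action is faithful and $G\neq1$. For $g\neq1$, the fixed locus of $g$ is finite by (i), and so it is a single point by (ii). Hence the points with nontrivial stabilizer form finitely many orbits. Let $G_1,\dots,G_k$ be stabilizers of points in these orbits, one for each orbit. Counting the pairs $(g,s)$ with $g\neq1$ and $g(s)=s$, we get
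$$|G|-1=\sum_{j=1}^k|G|\Big(1-\frac1{|G_j|}\Big)\geq\frac{k|G|}{2}.$$
So $k=1$, and then $G_1=G$.
\end{proof}

\begin{proposition}\label{fixed}
A finite group $G$ of polynomial symplectic automorphisms of $Y=\C^4$ has a fixed point.
\end{proposition}

\begin{proof}
We first treat the case when $G$ has a nontrivial normal $\ell$-subgroup $N$ for some prime $\ell$. By (i) and (iii), $Y^N$ is either a point or a surface as in Lemma \ref{acyclic}. Since $G$ preserves $Y^N$, it has a fixed point. It remains to show that every $G\neq1$ has such a subgroup $N$.

Call an involution of $G$ \emph{isolated} if its fixed locus is a single point. It then acts as $-1$ on the tangent space at this point. Let $s,t$ be isolated involutions. The group $\langle s,t\rangle$ is solvable, so it has a fixed point by the first paragraph. Both $s$ and $t$ act as $-1$ on the tangent space there, so $s=t$ by (i). Thus an isolated involution, if it exists, is unique. It is then central, and it generates the desired subgroup $N$.

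Suppose that $G$ contains a subgroup $H\cong(\mathbb{Z}/2)^2$, and let $y\in Y^H$. Every character of $H$ is self-dual, so the weight spaces of $H$ in $T_yY$ are symplectic. As the action is faithful, there are exactly two of them, each of dimension $2$, and their characters form a basis of the character group. So some $s\in H$ acts as $-1$ on $T_yY$. Since $Y^s$ is connected, $s$ is isolated, and we are done.

Finally, suppose that $G$ has no such subgroup $H$. Then every $2$-subgroup of $G$ is cyclic or generalized quaternion. By the odd order theorem \cite{FT}, Burnside's transfer theorem and the Brauer--Suzuki theorem \cite{BS}, a nonabelian finite simple group cannot have such a Sylow $2$-subgroup. A minimal normal subgroup of $G$ is a product of isomorphic simple groups. So it is elementary abelian, and we take it for $N$.
\end{proof}

\section{Area preserving actions on rational surfaces}

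In this section we prove the following.

\begin{proposition}\label{plane}
Let $G$ be a finite group of automorphisms of $\C(x,y)$ preserving $\omega=dx\wedge dy$. Then $G$ is isomorphic to a subgroup of $\SL_2(\C)$ or of $\PGL_2(\C)$.
\end{proposition}

By a \emph{$G$-surface} we mean a smooth projective surface with function field $\C(x,y)$ on which $G$ acts biregularly. We use the theorem of Manin and Iskovskikh, see \cite[Section 3]{DI}: every $G$-surface admits an equivariant birational morphism to a $G$-surface $S$ of one of the following types.
\begin{enumerate}
\item[(a)] There is an equivariant conic bundle $S\to\PP^1$.
\item[(b)] $S$ is a del Pezzo surface with $\Pic(S)^G\cong\mathbb{Z}$.
\end{enumerate}

\begin{lemma}\label{model}
There is a $G$-surface $S$ of type \textup{(a)} or \textup{(b)} on which $\operatorname{div}\omega=-P$ for an effective divisor $P$.
\end{lemma}

\begin{proof}
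Take the closure of the image of the rational map $\C^2\dashrightarrow\prod_{g\in G}\PP^2$ whose components are the elements of $G$, and resolve it equivariantly. We get a $G$-surface $S$ with a birational morphism to $\PP^2$. Write $\operatorname{div}\omega=N-P$ on $S$, where $N,P$ are effective and have no common components. The form $\omega$ has no zeros on $\PP^2$. So $N$ is exceptional over $\PP^2$, and its components have a negative definite intersection matrix.

If $N\neq0$, then $K_S\cdot N=N^2-P\cdot N<0$. So some component $E$ of $N$ has $K_S\cdot E<0$ and $E^2<0$, that is, $E$ is a $(-1)$-curve. Any translate $E'\neq E$ of $E$ under $G$ is also a component of $N$. Then $(E+E')^2<0$, so $E$ and $E'$ are disjoint. Hence we may contract the orbit of $E$. The images of the remaining components of $N$ still have a negative definite intersection matrix, because their pullbacks are linearly independent combinations of components of $N$.

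Repeating this we reach $N=0$. Further contractions preserve this condition, and lead to a surface of type (a) or (b).
\end{proof}

Fix such a surface $S$. The divisor $P$ is $G$-invariant and anticanonical. The exactness of $\omega$ enters through the next lemma.

\begin{lemma}\label{residue}
Let $C$ be a component of $P$ of multiplicity one, $\tilde C$ its normalization, and $\beta$ the residue of $\omega$ on $\tilde C$.
\begin{enumerate}
\item Exactly one point of $\tilde C$ lies over the singular locus of the scheme $P$, and $\beta$ has a pole of order exactly $2$ there.
\item The stabilizer of $C$ in $G$ is cyclic and fixes $C$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a loop in $C$ which avoids the singular points of $P$ and the other polar curves of $x$ and $y$. The period of $\beta$ along it is, up to a constant factor, the integral of $\omega=d(x\,dy)$ over a small tube around the loop. This integral vanishes. So $\beta=dh$ for a rational function $h$ on $\tilde C$.

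Next we compute the order of $\beta$ at a point of $\tilde C$. In analytic coordinates $s,t$ centered at its image in $S$, write $\omega=ds\wedge dt/F$. Here $F$ is a local equation of $P$; let $m$ be its multiplicity at the origin. Let $\mu$ be the multiplicity of the given branch of $C$. We may assume that $s$ has order $\mu$ on this branch. We have $\beta=\pm ds/F_t$, where $F_t=\partial F/\partial t$.

If $m=1$, then $\beta$ is regular and nonzero at our point. If $m\geq2$, then $F_t$ has order at least $(m-1)\mu$ on the branch, so
\begin{equation}\label{pole}
\text{the order of the pole of }\beta\text{ is at least }(m-2)\mu+1.
\end{equation}
Thus $\beta$ has no zeros, and its poles are precisely the points lying over singular points of $P$.

A nonzero exact form has at least one pole, and it has no simple poles. The degree of a canonical divisor is at least $-2$. It follows that $\tilde C\cong\PP^1$ and that $\beta$ has a single pole, of order $2$. This proves (1), and shows that $h$ is a coordinate on $\tilde C$.

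An element of $G$ stabilizing $C$ preserves $dh$, so it acts by $h\mapsto h+c$. It has finite order, so $c=0$. The stabilizer of $C$ therefore acts faithfully on the normal line at a general point of $C$, and is cyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Suppose first that $S$ is of type (a), and let $t$ be a coordinate on the base. The divisor $P$ has degree $2$ on a general fiber. So its horizontal part is either $2C$ for a section $C$, or it is reduced.

In the first case the generic fiber is a projective line over $\C(t)$. Write $\omega=dt\wedge\eta$. The relative $1$-form $\eta$ has divisor $-2C$ on the generic fiber, so $\eta=dz$ for a suitable coordinate $z$. An element of $G$ which acts trivially on the base preserves $\eta$. So it has the form $z\mapsto z+c(t)$, and having finite order it is trivial. Hence $G$ acts faithfully on the base, and $G\subset\PGL_2(\C)$.

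In the second case let $C_1$ be a horizontal component of $P$, and let $H$ be its stabilizer. By Lemma \ref{residue}, $H$ is cyclic and acts trivially on the base. If $H=G$ we are done. Otherwise the horizontal part of $P$ consists of two sections $C_1,C_2$, which are exchanged by some $g\in G$, and $G=H\cup gH$. Choose a coordinate $z$ on the generic fiber with zero $C_1$ and pole $C_2$. Then $H$ multiplies $z$ by roots of unity, and $g(z)=c(t)/z$. So conjugation by $g$ inverts $H$. The element $g^2\in H$ commutes with $g$, hence it acts by $z\mapsto\pm z$. If the sign is $+$, we embed $G$ in $\PGL_2(\C)$ by
$$\zeta\mapsto\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad g\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
If the sign is $-$, we embed $G$ in $\SL_2(\C)$ by
$$\zeta\mapsto\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad g\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Now let $S$ be of type (b), and suppose that $P$ is reduced. Being ample, $P$ is connected. By Lemma \ref{residue}, each component of $P$ contains exactly one singular point of $P$. Hence $P$ has a unique singular point $o$, and $G$ fixes it. Choose analytic coordinates $s,t$ at $o$ in which $G$ acts linearly, so that $G\subset\mathrm{GL}_2(\C)$. Write $\omega=ds\wedge dt/F$, and let $F_m$ be the homogeneous part of $F$ of the lowest degree $m\geq2$. The invariance of $\omega$ gives
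$$F_m\circ g=\det(g)F_m,\qquad g\in G.$$
By \eqref{pole} and Lemma \ref{residue}(1) we have $m\leq3$. There are three possibilities.
\begin{itemize}
\item $m=3$. A scalar $\zeta\in G$ satisfies $\zeta^3=\zeta^2$, so it is trivial. Hence $G$ embeds in $\PGL_2(\C)$.
\item $m=2$ and $F_2$ is nondegenerate. We may assume that $F_2=st$. On the branch tangent to $t=0$, the form $ds/F_t$ has a simple pole. This contradicts Lemma \ref{residue}(1).
\item $m=2$ and $F_2$ is a square. We may assume that $F_2=s^2$ and that $G$ is diagonal. An element $(s,t)\mapsto(as,bt)$ of $G$ satisfies $a^2=ab$. So $G$ consists of scalars, and is cyclic.
\end{itemize}

Finally, let $S$ be of type (b) with $P$ not reduced. Both $P_{\rm red}$ and $P-P_{\rm red}$ are nonzero invariant effective divisors. So their classes are positive multiples of the ample generator of $\Pic(S)^G$. Thus $K_S$ is divisible by an integer greater than $1$, and $S$ has no $(-1)$-curves. Therefore $S$ is $\PP^2$ or $\PP^1\times\PP^1$, and $P$ is one of the following.
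\begin{itemize}
\item $P=2L+L'$ for distinct lines in $\PP^2$. Then $G$ stabilizes $L'$, so it is cyclic by Lemma \ref{residue}(2).
\item $P=3L$ in $\PP^2$, or $P=2L_1+2L_2$ for two intersecting rulings of $\PP^1\times\PP^1$. Then $G$ acts by affine maps on $S\setminus P\cong\C^2$, so it has a fixed point there. Since $\omega$ is nondegenerate at this point, $G\subset\SL_2(\C)$.
\item $P=2C$ for a smooth curve $C$ of bidegree $(1,1)$ on $\PP^1\times\PP^1$. We may take $C$ to be the diagonal, so that $\omega$ is a multiple of $ds\wedge dt/(s-t)^2$. The stabilizer of $C$ in $\Aut(S)$ is the product of $\PGL_2(\C)$, which preserves $\omega$, and the group generated by the exchange of the factors, which changes the sign of $\omega$. So $G\subset\PGL_2(\C)$.
\end{itemize}
This exhausts all cases.
\end{proof}

\section{The proofs}

\begin{proof}[Proof of Theorem \ref{A2}]
Let $G\subset\Aut(A_2)$ be finite. By Proposition \ref{classical}, $G$ acts faithfully on $\C^4$ by polynomial symplectic automorphisms. By Proposition \ref{fixed} it has a fixed point. The action on the tangent space at this point embeds $G$ in $\Sp_4(\C)$. Conversely, $\Sp_4(\C)$ acts faithfully on $A_2$ by linear changes of the generators.
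\end{proof}

\begin{proof}[Proof of Theorem \ref{D1}]
Necessity follows from Propositions \ref{classical} and \ref{plane}. Conversely, $\SL_2(\C)$ acts faithfully on $A_1$, and $\PGL_2(\C)$ acts faithfully on the ring $\C(x)[\partial]$ of differential operators of $\C(x)$ by changes of variable. Both actions extend to $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Prokhorov and Shramov \cite{PS} proved the following two statements about the Cremona group $\Aut_{\C}\C(X_1,\dots,X_N)$, assuming the boundedness of Fano varieties, which was later established by Birkar \cite{Bi}. Every finite subgroup has a normal abelian subgroup whose index is bounded in terms of $N$. For every prime $\ell$ which is large enough in terms of $N$, every finite $\ell$-subgroup is abelian and generated by $N$ elements. In view of Proposition \ref{classical}, the first statement with $N=2n$ gives the constant $J(n)$.

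Let $H\subset\Aut(A_n)$ be a finite abelian group. By Proposition \ref{classical} and facts (i), (iii) of Section 3, each Sylow subgroup of $H$ embeds in $\Sp_{2n}(\C)$. The weights of a finite abelian subgroup of $\Sp_{2n}(\C)$ can be listed as $\chi_1^{\pm1},\dots,\chi_n^{\pm1}$, so such a subgroup is generated by $n$ elements. Hence $H$ is generated by $n$ elements as well.

Now suppose that $m>n$, and fix a prime $\ell$ for which the second statement holds with $N=2n$. Let $r$ be the largest integer such that $(\mathbb{Z}/\ell)^r$ acts faithfully on $D_n$. By Proposition \ref{classical}, $r\leq2n$. The skew field $D_m$ is the skew field of fractions of $D_n\otimes A_{m-n}$, and $\mathbb{Z}/\ell$ acts faithfully on $A_{m-n}$. So $(\mathbb{Z}/\ell)^{r+1}$ acts faithfully on $D_m$. Therefore $\Aut(D_m)$ does not embed in $\Aut(D_n)$.
\end{proof}

\begin{thebibliography}{AHV}

\bibitem[AD]{AD} J.~Alev, F.~Dumas, \emph{Invariants du corps de Weyl sous l'action de groupes finis}, Comm. Algebra 25 (1997).

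\bibitem[AHV]{AHV} J.~Alev, T.~J.~Hodges, J.-D.~Velez, \emph{Fixed rings of the Weyl algebra $A_1(\C)$}, J. Algebra 130 (1990).

\bibitem[BK]{BK} A.~Belov-Kanel, M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. 74 (2005).

\bibitem[Bi]{Bi} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[BS]{BS} R.~Brauer, M.~Suzuki, \emph{On finite groups of even order whose 2-Sylow group is a quaternion group}, Proc. Nat. Acad. Sci. USA 45 (1959).

\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Can]{Can} S.~Cantat, \emph{Morphisms between Cremona groups, and characterization of rational varieties}, Compos. Math. 150 (2014).

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem[Di]{Di} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968).

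\bibitem[DI]{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Vol. I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem[FT]{FT} W.~Feit, J.~G.~Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963).

\bibitem[P]{P} A.~Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010).

\bibitem[PS]{PS} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016).

\bibitem[R]{R} P.~Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A 276 (1973).

\bibitem[T1]{T1} A.~Tikaradze, \emph{On automorphisms of enveloping algebras}, arXiv preprint, 2017.

\bibitem[T2]{T2} A.~Tikaradze, \emph{The noncommutative Noether's problem is almost equivalent to the classical Noether's problem}, Adv. Math. 396 (2022).

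\bibitem[Ts]{Ts} Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005).

\end{thebibliography}

\end{document}
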